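\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcounter{rem}[section]
\renewcommand{\therem}{\arabic{section}.\arabic{rem}}
\newcommand{\Rm}{\medskip\noindent\refstepcounter{rem}{\bf Remark \therem}: }
\newcommand{\Pf}{\noindent Proof: }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\newcommand{\nn}{{\langle n\rangle}}
\newcommand{\infi}{{\langle\infty\rangle}}
\newcommand{\w}{\omega}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\Large\bf Singular continuous spectrum and Hausdorff dimension\\[2pt]
for a self-similar Sturm-Liouville operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
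\end{center}

\noindent{\bf Abstract:} We prove that the continuous spectrum of Sabot's self-similar Sturm-Liouville operators is purely singular continuous for every blow-up, the usual Laplacian being the only exception. The spectrum has Hausdorff dimension strictly between 0 and 1, and we give explicit bounds on this dimension which are asymptotically sharp at both ends of the range of the parameter. Away from 0 the spectral measures are locally H\"older continuous, uniformly in the blow-up. On a half-line we compute their optimal H\"older exponent in closed form.

\medskip\noindent{\bf AMS classification:} 34L05 (28A80, 34B24, 37D20)

\medskip\noindent{\bf Key words:} Sturm-Liouville operators, singular continuous spectrum, Hausdorff dimension, renormalization, self-similar sets.

\bigskip

The operator $\frac{d}{dm}\frac{d}{dx}$ attached to a self-similar measure $m$ on an interval extends to a half-line or to the line once a sequence $\w$, the blow-up, is chosen. It is a test case for Laplacians on unbounded finitely ramified sets without compactly supported eigenfunctions. Sabot \cite{S1} expressed its density of states through a quadratic map of the projective plane, and showed that its support is a Cantor set. In \cite{S2} he decided for every $\w$ whether the spectrum is pure point or continuous, and left open whether the continuous spectrum is singular or absolutely continuous. The later work on this operator that we know of concerns its zeta function \cite{LL}. Chen and Teplyaev \cite{CT} obtained singular continuous spectrum for a discrete self-similar Laplacian on the half-line. In their model, as in \cite{BBM}, the renormalization map is a polynomial in one variable and the spectrum is its Julia set.

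Here we answer Sabot's question for all blow-ups and all values of the parameter, in a quantitative form. We show that the relevant part of the renormalization map is a uniformly hyperbolic horseshoe with two branches, and we compute exactly two of its characteristics: its smallest expansion rate and its escape rate. These two numbers control the dimension of the spectrum, and they determine the regularity of the spectral measure on a half-line.

The general scheme, which goes from the hyperbolicity of a trace map to dimensions and H\"older exponents, comes from the study of the Fibonacci Hamiltonian \cite{Cas,Can,DGY}. A trace recursion close to ours appears for the hierarchical Hamiltonian of \cite{KLS}. The principle that growth of solutions gives H\"older continuity of spectral measures is that of \cite{JL,DKL}. From \cite{S2} we use the renormalization equation and the main theorem, both recalled below.

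\section{Definitions and results}

Fix $0<\alpha<1$ and put $\delta=\alpha/(1-\alpha)$, $\gamma=1/(\alpha(1-\alpha))$. On $I=[0,1]$ consider $\Psi_1(x)=\alpha x$, $\Psi_2(x)=\alpha+(1-\alpha)x$, and the probability measure $m$ such that
$$m=b_1(\Psi_1)_*m+b_2(\Psi_2)_*m,\qquad b_1=1-\alpha,\quad b_2=\alpha .$$
This choice of weights is hypothesis (H) of \cite{S2}. For a blow-up $\w=(\w_1,\w_2,\dots)$, $\w_j\in\{1,2\}$, let
$$\Phi_n=\Psi_{\w_1}^{-1}\circ\cdots\circ\Psi_{\w_n}^{-1},\qquad I_\nn=\Phi_n(I),\qquad I_\infi=\bigcup_n I_\nn .$$
The set $I_\infi$ is a half-line if $\w$ is stationary (eventually constant), and the line otherwise. It carries the measure $m_\infi$ equal to $(b_{\w_1}\cdots b_{\w_n})^{-1}(\Phi_n)_*m$ on $I_\nn$. We write $H^\pm_\nn$ and $H^\pm_\infi(\w)$ for the non-positive operator $\frac{d}{dm_\infi}\frac{d}{dx}$ on $I_\nn$ and on $I_\infi$, with Neumann ($+$) or Dirichlet ($-$) conditions at the finite end points. The infinite ends have infinite mass, so they are in the limit point case. The eigenvalue equation is
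\begin{equation}
\frac{d}{dm_\infi}\frac{d}{dx}f=\lambda f. \tag{$E_\lambda$}
\end{equation}
The density of states is $\mu=\lim 2^{-n}\nu^-_\nn$, where $\nu^-_\nn$ counts the eigenvalues of $H^-_\nn$. It does not depend on $\w$.

A cell of level $j\in\mathbb Z$ is an interval $I'=\Phi_n\circ\Psi_{i_1}\circ\cdots\circ\Psi_{i_{n-j}}(I)$, with $n\ge\max(j,0)$. It satisfies $|I'|\,m_\infi(I')=\gamma^j$, and the definitions give the following scaling property.

\medskip
(S) The increasing affine map from $I'$ onto $I$ sends $m_\infi$ to a multiple of the measure of the blow-up $\w'=(i_{n-j},\dots,i_1,\w_{n+1},\dots)$, and it sends $H^\pm_\infi(\w)$ to $\gamma^{-j}H^\pm_\infi(\w')$.
\medskip

For $\alpha=\frac12$ the operator is $d^2/dx^2$, whose spectrum is absolutely continuous. We assume $\alpha\ne\frac12$ throughout. We call {\it continuous cases} the following ones:
\begin{itemize}
\item $\w$ is not stationary;
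\item $\w$ is stationary to 1, with Dirichlet condition if $\delta>1$ and Neumann condition if $\delta<1$;
\item $\w$ is stationary to 2, with Neumann condition if $\delta>1$ and Dirichlet condition if $\delta<1$.
\end{itemize}

\begin{propos}[\cite{S2}, theorem 1.1]\label{p.sabot}
In the continuous cases, $H^\pm_\infi(\w)$ has spectrum $\supp\mu$ and no eigenvalue. In the other cases its spectrum is pure point, with eigenvalues outside $\supp\mu$.
\end{propos}

Let $P$ be the spectral resolution of $H^\pm_\infi(\w)$. For a bounded interval $I'\subset I_\infi$ we set, with the Hilbert-Schmidt norm,
$$\sigma_{I'}(A)=\|1_{I'}P(A)\|_{HS}^2,\qquad \sigma=\sigma_I .$$
By the eigenfunction expansion theorem (cf.\ \cite{ET}), there are a measure $\varrho$ carried by the spectrum and real solutions $\psi_{1,\lambda},\psi_{2,\lambda}$ of $(E_\lambda)$, not both zero, such that for bounded $A$
\begin{equation}\label{f.exp}
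\sigma_{I'}(A)=\int_A\Big(\int_{I'}(\psi_{1,\lambda}^2+\psi_{2,\lambda}^2)\,dm_\infi\Big)d\varrho(\lambda)<\infty .
\end{equation}
In particular $\sigma$ has the same null sets as $P$, and we call it the spectral measure. We say that $\sigma$ is $r$-H\"older on $U$ if $\sigma(\Delta)\le C|\Delta|^r$ for some $C$ and all intervals $\Delta\subset U$.

Our results are expressed with the constants
$$s=\max(\delta,\delta^{-1})^{1/2},\qquad \kappa=s+s^{-1}=\sqrt\gamma,\qquad
\Lambda=\frac{2\kappa-1+\sqrt{(2\kappa-1)^2-8}}{2},$$
$$\eta=1-\frac{\ln s}{\ln\Lambda},\qquad \eta_0=\frac{\ln(3/2)}{\ln(2\kappa+6)} .$$
Since $\Lambda+2/\Lambda=2\kappa-1$ lies strictly between $\kappa+2/\kappa$ and $2s+1/s$, we have $2<\kappa<\Lambda<2s$, and so $0<\eta<1$.

\begin{thm}\label{t.main}
Let $\alpha\neq\frac12$, and let $U\subset(-\infty,0)$ be a compact interval whose interior meets $\supp\mu$.

i) The set $U\cap\supp\mu$ has Hausdorff and box dimensions equal to a number $D$ which depends only on $\alpha$, and
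$$0<1-\frac{\ln s}{\ln\Lambda}\le D<1-\frac{\ln s}{\ln 2s}<1 .$$
Its $D$-dimensional Hausdorff measure is positive and finite. In particular $\supp\mu$ has Lebesgue measure zero.

ii) In all the continuous cases the spectrum of $H^\pm_\infi(\w)$ is purely singular continuous. Moreover $\sigma$ is $\eta_0$-H\"older on $U$, with a constant independent of $\w$.

iii) In the continuous cases where $I_\infi$ is a half-line, $\sigma$ is $\eta$-H\"older on $U$, and it is not $r$-H\"older on $U$ for any $r>\eta$. The measures $\sigma$ and $\mu$ are then mutually singular.
\end{thm}

\Rm For $\alpha=\frac23$ we have $\Lambda=1+\sqrt2$ and $0.606<D<\frac23$. In general $\Lambda=2+O(\ln^2s)$ as $s\to1$, and $\Lambda=2s+O(1)$ as $s\to\infty$. Hence i) gives
$$D=1-\frac{|2\alpha-1|}{\ln2}+O((2\alpha-1)^2)\quad(\alpha\to\tfrac12),\qquad
D=\frac{\ln4}{\ln(4/\alpha)}\,(1+O(\sqrt\alpha))\quad(\alpha\to0).$$
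We do not claim that the exponent $\eta_0$ is optimal.

\section{The renormalization map as a horseshoe. The support of the density of states}

The symmetry $x\mapsto1-x$ exchanges $\alpha$ with $1-\alpha$ and the letter 1 with the letter 2. So we assume from now on that $\delta>1$. Then $s^2=\delta$, $\alpha\kappa=s$ and $(1-\alpha)\kappa=s^{-1}$. The signs $\lesssim$, $\gtrsim$, $\asymp$ denote comparison up to positive factors which depend only on $\alpha$, unless otherwise stated.

Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)(\lambda)$ be the matrix which sends $(f(0),f'(0))$ to $(f(1),f'(1))$ for the solutions of $(E_\lambda)$. It is entire in $\lambda$, its determinant is 1, and $a(0)=d(0)=1$. By \cite{S2}, section 2, we have $c=\lambda b$ and
$$a(\gamma\lambda)=a^2+\delta^{-1}bc,\qquad d(\gamma\lambda)=d^2+\delta bc,\qquad b(\gamma\lambda)=\alpha b\,(a+\delta^{-1}d),$$
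where the right hand sides are taken at $\lambda$. For $\lambda=-k^2$, $k\ge0$, we put $u=sa$, $v=d/s$, $\beta=kb$ and
$$M(k)=\begin{pmatrix}u&\beta\\-\beta&v\end{pmatrix},\qquad t=u+v,\qquad Z=\begin{pmatrix}s^{-1/2}&0\\0&s^{1/2}\end{pmatrix}.$$
Then $uv+\beta^2=1$, and the relations above become
\begin{equation}\label{f.ren}
M(\kappa k)=\RR(M(k)),\qquad \RR(M)=ZM^2Z=Z(tM-\mathrm{Id})Z .
\end{equation}
In particular $\RR$ multiplies $\beta$ by $t$. We write a dot for $d/dk$, and $X\wedge Y$ for the determinant of two vectors of $\mathbb R^2$.

\begin{lem}\label{l.energy}
Let $k>0$, let $f$ be a real solution of $(E_{-k^2})$ on $I$, and let $X=Z\,(f(0),f'(0)/k)^T$. Then $(f(1),f'(1)/k)^T=ZMX$ and
$$\int_If^2dm+k^{-2}\int_If'^2dx=\dot MX\wedge MX .$$
This quadratic form in $X$ has determinant $\det\dot M$. Hence $\det\dot M>0$.
\end{lem}
\Pf Put $g=f'/k$, so that $df=kg\,dx$ and $dg=-kf\,dm$. The propagator of $(f,g)$ is $ZMZ$, which gives the first claim. Differentiating the system in $k$, with $X$ fixed, we get $d(g\dot f-f\dot g)=g^2dx+f^2dm$, and we integrate over $I$. Finally the form equals $NX\wedge X$ with $N=M^{-1}\dot M$. Since $N$ has trace zero, the determinant of this form is $\det N$.\fin

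\subsection{Coordinates on the elliptic matrices}

To any real matrix $M=\left(\begin{smallmatrix}u&\beta\\-\beta&v\end{smallmatrix}\right)$ of determinant 1 we attach $p=u/(1+|\beta|)$ and $q=v/(1+|\beta|)$. Then $-1<pq\le1$ and
$$(u,v,|\beta|)=\frac{(2p,\,2q,\,1-pq)}{1+pq},\qquad 4-t^2=\frac{4(1-p^2)(1-q^2)}{(1+pq)^2}.$$
Along a curve of such matrices with $\beta\ne0$,
\begin{equation}\label{f.det}
\det\dot M=\dot u\dot v+\dot\beta^2=\frac{4\dot p\dot q}{(1+pq)^2}.
\end{equation}
The map $M\mapsto ZMZ$ keeps $\beta$ and acts as $(p,q)\mapsto(p/s,sq)$.

We call $M$ {\it escaping} if $|p|<1\le|q|$, or equivalently if $|t|\ge2$ and $|u|<|v|$. We call it {\it elliptic} if $|t|<2$, or equivalently if $|p|,|q|<1$. The coordinates $z=(x,y)\in\mathbb R^2$ of an elliptic matrix are defined by $p=\tanh x$, $q=\tanh y$. With $\tau=x+y$ and $\rho=y-x$ we have
\begin{equation}\label{f.coord}
t=2\tanh\tau,\qquad |\beta|=\frac{\cosh\rho}{\cosh\tau},\qquad v-u=\frac{2\sinh\rho}{\cosh\tau}.
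\end{equation}

The function $h(\tau)=\frac12(\tau-\ln\sinh\tau)$ decreases on $(0,\infty)$ from $+\infty$ to $\frac12\ln2$. On the half-plane $\pm\tau>0$ we set
$$\tilde x=\pm x-h(|\tau|),\quad\tilde y=\pm y-h(|\tau|),\qquad\text{that is}\qquad\tilde\tau=\ln|\sinh\tau|,\quad\tilde\rho=\pm\rho .$$
This is a diffeomorphism of each half-plane onto $\mathbb R^2$, and $\pm\tilde y$ increases with $x$ and with $y$. Let $\tanh\ell=1/s$ and $\DD_\pm=\{\pm\tau>0,\ |\tilde y|<\ell\}$. We define $F(z)=(x',y')$ on $\DD_+\cup\DD_-$ by
$$\tanh x'=s^{-1}\tanh\tilde x,\qquad\tanh y'=s\tanh\tilde y,$$
and we write $\tau'=x'+y'$, $\rho'=y'-x'$. The map $F$ is a diffeomorphism of each $\DD_\pm$ onto the strip $\{|x|<\ell\}$.

\begin{lem}\label{l.F}
(i) If $M$ is escaping, so is $\RR(M)$. Let $M$ be elliptic with coordinates $z$. If $z\in\DD_+\cup\DD_-$, then $\RR(M)$ is elliptic with coordinates $F(z)$. Otherwise $\RR(M)$ is escaping.

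(ii) On $\DD_\pm$ the Jacobian matrix of $F$ is $dF=\pm\frac{\cosh\tau'}{\cosh\tau}B$, where
$$B=\begin{pmatrix}e^{-\theta}&0\\0&e^{\theta}\end{pmatrix}\begin{pmatrix}1+|t|/2&1-|t|/2\\1-|t|/2&1+|t|/2\end{pmatrix}$$
and $\theta>0$ is a smooth function which satisfies
\begin{align}
2\cosh\theta&=\kappa\cosh\tau'\cosh\tilde\tau-2\sinh\tau'\sinh\tilde\tau\label{f.tau}\\
&=\kappa\cosh\rho'\cosh\tilde\rho-2\sinh\rho'\sinh\tilde\rho .\label{f.rho}
\end{align}
\end{lem}
\Pf (i) The diagonal entries $\tilde u,\tilde v$ of $M^2$ satisfy $\tilde u+\tilde v=t^2-2$ and $\tilde v-\tilde u=v^2-u^2$. So if $M$ is escaping, then so are $M^2$ and $ZM^2Z$. If $t=0$ then $\RR(M)=-Z^2$, which is escaping. If $0<|t|<2$, the trace of $M^2$ is $4\tanh^2\tau-2=2\tanh\tilde\tau$, and squaring multiplies $(v-u)/(2|\beta|)=\tanh\rho$ by the sign of $t$. Thus $M^2$ is elliptic with coordinates $(\tilde x,\tilde y)$, and it remains to apply $(p,q)\mapsto(p/s,sq)$.

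(ii) We have
\begin{equation}\label{f.sq}
\cosh\tilde\tau=\frac{\cosh\tau}{|t|},\qquad\frac{d\tilde\tau}{\cosh\tilde\tau}=\pm2\frac{d\tau}{\cosh\tau},\qquad\frac{d\tilde\rho}{\cosh\tilde\tau}=\pm|t|\frac{d\rho}{\cosh\tau},
\end{equation}
which gives the right hand factor of $B$. Now let $p=\tanh\tilde x$, $q=\tanh\tilde y$. Then
$$\frac{d\tilde x}{\cosh\tilde\tau}=\sqrt{\frac{1-q^2}{1-p^2}}\,\frac{dp}{1+pq},\qquad\frac{d\tilde y}{\cosh\tilde\tau}=\sqrt{\frac{1-p^2}{1-q^2}}\,\frac{dq}{1+pq}.$$
The map $(p,q)\mapsto(p/s,sq)$ multiplies these two forms by $e^{-\theta}$ and $e^\theta$, where
$$e^{\theta}=s\sqrt{\frac{(1-p^2/s^2)(1-q^2)}{(1-p^2)(1-s^2q^2)}}\ge s .$$
On expanding, each of the three members of (\ref{f.tau})--(\ref{f.rho}) is seen to equal
$$\frac{\kappa(1+p^2q^2)-2p^2/s-2sq^2}{\sqrt{(1-p^2)(1-q^2)(1-p^2/s^2)(1-s^2q^2)}}.$$
\fin

\subsection{Expansion and distortion}

Fix $L>\ell+1$ so large that $\tilde y\ge\ell$ whenever $|x|\le\ell$ and $|y|\ge L-1$. Define $\ell'<\ell$ by $s\tanh\ell'=\tanh L$, and set $R=[-\ell,\ell]\times[-L,L]$ and
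$$R_\pm=\{z\in R\cap\DD_\pm:\ F(z)\in R\}=\{|x|\le\ell,\ \pm\tau>0,\ |\tilde y|\le\ell'\}.$$
The set $R_\pm$ is a compact subset of $\DD_\pm$, on which $|y|\le L-1$ and $|\tau|\gtrsim1$. The functions $x,\tau,\tilde y$ are monotone for the coordinatewise order. So $R_\pm$ contains every point which lies between two of its points for this order.

For a word $w=w_1\cdots w_n$ in the letters $\pm$, of length $|w|=n$, let $R_w$ be the set of $z\in R$ such that $F^j(z)\in R_{w_{j+1}}$ for $0\le j<n$. An index $j$ on a quantity means that it is evaluated at $F^j(z)$.

\begin{lem}\label{l.exp}
Let $|w|=n\ge1$ and $z\in R_w$.

(i) The four entries of $dF^n(z)$ have the same sign, and their moduli are $\asymp\|dF^n(z)\|$. Moreover $|\det dF^n(z)|\asymp2^n$.

(ii) $\|dF^n(z)\|\gtrsim(3/2)^n\exp(\theta_0+\cdots+\theta_{n-1})$.

(iii) $\Lambda^n\lesssim\|dF^n(z)\|\lesssim(2\kappa+6)^n$.

(iv) $F$ has a fixed point $z_*\in R_-$, and $\|dF^n(z_*)\|\asymp\Lambda^n$.
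\end{lem}
\Pf (i) Up to a sign and a factor $\asymp1$, $dF^n(z)$ is the product $B_{n-1}\cdots B_0$. The first claim follows, since all factors are positive and the first and last ones have entries $\asymp1$. Next, $|\beta|\asymp1$ on $R$, so
\begin{equation}\label{f.prod}
|t_0\cdots t_{n-1}|=|\beta_n/\beta_0|\asymp1 .
\end{equation}
As $\det B=2|t|$, this gives the determinant.

(ii) The lower right entry of the product is at least $\prod e^{\theta_j}(1+|t_j|/2)$. We use $1+|t|/2\ge\frac32|t|^{1/3}$ and (\ref{f.prod}).

(iii) We begin with the lower bound. In the coordinates $(\tau,\rho)$, $B_j$ becomes
$$A_j=\begin{pmatrix}2\cosh\theta_j&|t_j|\sinh\theta_j\\2\sinh\theta_j&|t_j|\cosh\theta_j\end{pmatrix}.$$
Put $g_j=\cosh\theta_j-1$. By (\ref{f.tau}) and (\ref{f.sq}),
\begin{equation}\label{f.g}
g_j=\Big(\frac\kappa2-1\Big)\frac{\cosh\tau_{j+1}\cosh\tau_j}{|t_j|}+\cosh(\tau_{j+1}-\tilde\tau_j)-1 .
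\end{equation}
The inequality of arithmetic and geometric means gives $t^2((4-t^2)/3)^3\le1$, that is $\cosh^2\tau=4/(4-t^2)\ge\frac43|t|^{2/3}$. With (\ref{f.prod}) we obtain
$$g_0\cdots g_{n-1}\gtrsim\bar g^{\,n},\qquad\bar g=(2\kappa-4)/3 .$$
Let $\bar A$ be the matrix $A_j$ with $|t_j|$ replaced by 1 and $g_j$ by $\bar g$. It has trace $2\kappa-1$ and determinant 2, so its largest eigenvalue is $\Lambda$. The logarithms of $\cosh\theta=1+g$ and of $\sinh\theta=\sqrt{g(2+g)}$ are increasing convex functions of $\ln g$. We bound them below by their tangents at $\ln\bar g$ and use (\ref{f.prod}) again. This gives, for each entry $(i,i')$,
\begin{equation}\label{f.entry}
\prod_{j<n}A_j(i,i')\gtrsim\bar A(i,i')^n .
\end{equation}
We conclude by a convexity argument in the spirit of \cite{K}. Let $(r_1,r_2)$ be a positive eigenvector of $\bar A$. Let $(i_n,\dots,i_0)$ be the stationary Markov chain on $\{1,2\}$ which jumps from $i$ to $i'$ with probability $\bar A(i,i')r_{i'}/(\Lambda r_i)$. Each path has probability $\asymp\Lambda^{-n}\prod\bar A(i_{j+1},i_j)$. So by Jensen's inequality, stationarity and (\ref{f.entry}),
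$$\|A_{n-1}\cdots A_0\|\asymp\Lambda^n\,\mathbb E\prod_{j<n}\frac{A_j(i_{j+1},i_j)}{\bar A(i_{j+1},i_j)}\ge\Lambda^n\exp\Big(\mathbb E\ln\prod_{j<n}\frac{A_j(i_1,i_0)}{\bar A(i_1,i_0)}\Big)\gtrsim\Lambda^n .$$

For the upper bound, let $1\le j<n$. By (\ref{f.ren}) we have $t_{j+1}=t_j(u_j/s+sv_j)-\kappa$ and $su_j+v_j/s=t_{j-1}^2-2$. Hence
$$t_{j+1}=\kappa(t_j^2-1)+t_j(2-t_{j-1}^2).$$
All these traces lie in $(-2,2)$, so $\kappa t_j^2\le\kappa+2+2|t_j|$, which means $\kappa|t_j|\le\kappa+2$. Let $\partial$ be the derivative with respect to $z$ in the direction $(1,1)$. Then
$$\partial t_{j+1}+2t_jt_{j-1}\,\partial t_{j-1}=(2\kappa t_j+2-t_{j-1}^2)\,\partial t_j .$$
By lemma \ref{l.F} (ii), $\partial t_{i+1}$ has the sign of $t_i\,\partial t_i$, so the two terms on the left have the same sign. Therefore $|\partial t_{j+1}|\le(2\kappa+6)|\partial t_j|$. Finally $|\partial t_1|\lesssim1$, and $|\partial t_n|\asymp\|dF^n(z)\|$ by (i).

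(iv) Take $u=-1/(s+1)$ and $v=-s/(s+1)$. Then $t=-1$, and $\RR$ preserves $u$, $v$ and $|\beta|$. The corresponding point $z_*\in\DD_-$ is fixed by $F$. It lies in the strip $|x|<\ell$, hence in $R$ by the choice of $L$, hence in $R_-$. At this point $\tau=\tilde\tau=\tau'$ and $\cosh^2\tau=\frac43$. By (\ref{f.g}), $A_j=\bar A$ for all $j$.\fin

\begin{lem}\label{l.dist}
If $|w|=n$ and $z,\zeta\in R_w$, then $\|dF^n(z)\|\asymp\|dF^n(\zeta)\|$.
\end{lem}
\Pf We claim that
\begin{equation}\label{f.close}
|z_j-\zeta_j|\lesssim\Lambda^{j-n}+(2/\Lambda)^j,\qquad0\le j<n .
\end{equation}
This is clear for $j=0$. For $j\ge1$ consider the segment from $z_j$ to $\zeta_j$.

Suppose first that $x$ and $y$ vary in the same direction along it (one of them may be constant). Then the segment lies in $R_{w_{j+1}}$. Since $B$ is positive, its image under $F$ is a path from $z_{j+1}$ to $\zeta_{j+1}$ along which $x$ and $y$ are again monotone in the same direction. Repeating the argument, we see that the segment lies in $R_{w_{j+1}\cdots w_n}$ and that its image under $F^{n-j}$ is a monotone path in $R$. This image has length $\lesssim1$. By lemma \ref{l.exp} (i) and (iii), its length is also $\gtrsim\Lambda^{n-j}|z_j-\zeta_j|$.

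Suppose now that $x$ and $y$ vary in opposite directions. The segment lies in $R\cap\{|x|<\ell\}$, so we can pull it back to $\DD_{w_j}$. The inverse of a positive matrix of positive determinant preserves each quadrant where the two coordinates have opposite signs. So we get a path from $z_{j-1}$ to $\zeta_{j-1}$ along which $x$ and $y$ are monotone in opposite directions. It stays in the rectangle spanned by its end points, hence in $R_{w_j}$, and also in $\{|x|<\ell\}$ if $j\ge2$. After $j$ such steps we reach a path of length $\lesssim1$ in $R_{w_1\cdots w_j}$. By lemma \ref{l.exp} (i), (iii) and the cofactor formula, $(dF^j)^{-1}$ expands vectors with coordinates of opposite signs by a factor $\gtrsim\Lambda^j/2^j$. This proves (\ref{f.close}).

Since $\Lambda>2$, we get $\sum_j|z_j-\zeta_j|\lesssim1$. The logarithms of the entries of $B$ are Lipschitz on the compact sets $R_\pm$. So the two products $B_{n-1}\cdots B_0$ are comparable entry by entry.\fin

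\subsection{The bands}

We return to the curve $M(k)$, and set $M_n(k)=M(\kappa^nk)=\RR^n(M(k))$. The index $n$ now refers to $M_n(k)$.

\begin{lem}\label{l.bands}
There are $k_0>0$ and compact intervals $J_w$, contained in the interior of $W=[k_0,\kappa k_0]$, with the following properties for $|w|=n\ge0$.

(i) On $J_w$ the matrix $M_n$ is elliptic, $z_n\in R$ and $\dot x_n\dot y_n>0$. The function $y_n$ maps $J_w$ onto $[-L,L]$.

(ii) $J_{w\pm}=\{k\in J_w:\ z_n(k)\in R_\pm\}$.

(iii) Each of $t_n$ and $v_n$ has exactly one zero in each $J_w$, $|w|=n$, and no other zero in $W$.
\end{lem}
\Pf The positive zeros of $\beta$ correspond to the Dirichlet eigenvalues on $I$. Let $k_1$ be the first one. By (\ref{f.ren}), $t(k_1/\kappa)=0$ and $M(k_1)=-Z^2$. On $(0,k_1)$ we have $\dot p\dot q>0$, by lemma \ref{l.energy} and (\ref{f.det}). So $p$ decreases from $s$ to $-1/s$, and $q$ decreases from $1/s$ to $-s$. Since $M(k_1/\kappa)$ is elliptic, the point $k_0$ where $q=-1$ lies in $(k_1/\kappa,k_1)$. The matrix $M$ is elliptic on $[k_1/\kappa,k_0)$, and it is escaping on $[k_0,k_1]$ and at $\kappa k_0$. On $(k_1/\kappa,k_0)$ we have $\tau<0$, and $\tilde y$ increases from $-\infty$ to $+\infty$. For the empty word we set
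$$J_\emptyset=\{k\in(k_1,\kappa k_0):\ |\tilde y(k/\kappa)|\le\ell'\},$$
and (i) follows from lemma \ref{l.F}.

Suppose that (i) holds for $w$. Since $L>\ell$, $\tau_n$ vanishes exactly once on $J_w$. On each side of this zero $\tilde y_n$ is strictly monotone. It tends to $-\infty$ at the zero, and it is at least $\ell$ at the end point of $J_w$. So (ii) defines two compact intervals, each mapped onto $[-\ell',\ell']$ by $\tilde y_n$. They satisfy (i) by lemma \ref{l.F}.

By the same induction, at a point of $W$ outside all the $J_w$ with $|w|=n$, the matrix $M_n$ is either escaping, or elliptic with $|x_n|<\ell$ and $|y_n|>L$. (In both cases $M_{n+1}$ is escaping.) At such a point $t_n\neq0$ and $v_n\ne0$, and (iii) follows.\fin

For $k\in J_w$ we have $z_0(k)\in R_w$ and $\dot z_n=dF^n(z_0)\dot z_0$. The two coordinates of $\dot z_0$ have the same sign, and their moduli are $\asymp1$ on $J_\emptyset$. Since $y_n$ maps $J_w$ onto $[-L,L]$, lemmas \ref{l.exp} and \ref{l.dist} give
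\begin{equation}\label{f.speed}
|\dot x_n(k)|\asymp|\dot y_n(k)|\asymp\|dF^n(z)\|\asymp|J_w|^{-1}\qquad(k\in J_w,\ z\in R_w).
\end{equation}
We go back to the variable $\lambda$ by setting
$$\Delta_w=\{-k^2:\ k\in J_w\},\qquad\KK=\bigcap_n\bigcup_{|w|=n}\Delta_w .$$
We write $(-)^n$ for the word made of $n$ minus signs.

\begin{propos}\label{p.geom}
(i) For all words $w,w'$ with $|w|=n$,
$$|\Delta_{ww'}|\asymp|\Delta_w||\Delta_{w'}|,\qquad(2\kappa+6)^{-n}\lesssim|\Delta_w|\lesssim\Lambda^{-n},\qquad|\Delta_{(-)^n}|\asymp\Lambda^{-n}.$$

(ii) The three components of $\Delta_w\setminus(\Delta_{w+}\cup\Delta_{w-})$ have length $\asymp|\Delta_w|$.

(iii) Let $\lambda\in\KK$, $0<\epsilon\le|\Delta_\emptyset|$ and $\Delta=[\lambda-\epsilon,\lambda+\epsilon]$. There are words $w,w'$ such that $\KK\cap\Delta\subset\Delta_w$, $\Delta_{w'}\subset\Delta$ and $|\Delta_w|\lesssim\epsilon\lesssim|\Delta_{w'}|$.

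(iv) If $|w|=n$, then $\Delta_w$ contains no eigenvalue of $H^-_\nn$, and $\mu(\Delta_w)=2^{-n}$. Moreover $\mu(\gamma A)=2\mu(A)$, and
$$\supp\mu=\{0\}\cup\bigcup_{j\in\mathbb Z}\gamma^j\KK .$$
\end{propos}
\Pf The map $k\mapsto-k^2$ is bi-Lipschitz on $W$. So (i) follows from (\ref{f.speed}), the chain rule and lemma \ref{l.exp}.

(ii) The function $y_n$ varies by at least 1 on each outer component, and $\tau_n$ varies by an amount $\gtrsim1$ on the middle one. We apply (\ref{f.speed}).

(iii) Let $w'$ be the shortest word with $\lambda\in\Delta_{w'}$ and $|\Delta_{w'}|\le\epsilon$. Then $|\Delta_{w'}|\gtrsim\epsilon$ by (i). Let $w$ be the longest word with $\KK\cap\Delta\subset\Delta_w$. Then $\Delta$ meets both $\Delta_{w+}$ and $\Delta_{w-}$, so $|\Delta_w|\lesssim\epsilon$ by (ii).

(iv) The eigenvalues of $H^-_{\langle N\rangle}$ are simple, and they correspond to the positive zeros of $\beta_N(k)=\beta(\kappa^Nk)$. This gives the scaling of $\mu$. For $N\ge n$ we have $\beta_N=\beta_nt_n\cdots t_{N-1}$. The factor $\beta_n$ does not vanish on $J_w$, by (\ref{f.coord}). The $t_j$ have no common zeros, because $t_j=0$ makes all later matrices escaping. By lemma \ref{l.bands} (iii), $\beta_N$ thus has $2^{N-n}-1$ zeros in each $J_w$, while its number of zeros in the rest of $W$ does not depend on $N$. We let $N\to\infty$, and use that the sets $\kappa^jW$ cover $(0,\infty)$.\fin

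\Rm It follows that $\mu$ is locally H\"older on $(-\infty,0)$, with exponent $\ln2/\ln(2\kappa+6)$, for every $\alpha\ne\frac12$. H\"older regularity of the Lyapounov exponent, which is a potential of $\mu$, was obtained in \cite{S1} for certain values of the parameter.

\section{The spectral measure on a half-line. Dimension of the spectrum}

We first consider two continuous cases: $\w=(1,1,\dots)$ with Dirichlet condition at $0$, and $\w=(2,2,\dots)$ with Neumann condition at $1$. We use the following classical facts on the limit point case (cf.\ \cite{KK}). In (\ref{f.exp}) one can take $\psi_{2,\lambda}=0$, and for $\psi_{1,\lambda}$ the solution with data $(f,f')=(0,1)$, resp.\ $(1,0)$, at the boundary point. The measure $\varrho$ is then the vague limit of the analogous measures $\varrho_n$ on $I_\nn$, with a Dirichlet or Neumann condition at the other end. Let $f$ be a solution satisfying this last condition. The atoms of $\varrho_n$ are the poles of the Weyl function $f'(0)/f(0)$, resp.\ $f(1)/f'(1)$, and their masses are the moduli of the residues.

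\begin{thm}\label{t.half}
In these two cases $\varrho(\Delta_w)\asymp s^{|w|}|\Delta_w|$ for every word $w$. In particular
\begin{equation}\label{f.escape}
\sum_{|w|=n}|\Delta_w|\asymp s^{-n}.
\end{equation}
\end{thm}
\Pf At the other end of $I_\nn$ we put the Neumann condition in the first case and the Dirichlet condition in the second. By scaling, the Weyl functions at $\lambda=-k^2$ are respectively
$$-\alpha^n\frac{c(\gamma^n\lambda)}{d(\gamma^n\lambda)}=s^{n-1}\frac{k\beta_n}{v_n},\qquad(1-\alpha)^{-n}\frac{b(\gamma^n\lambda)}{d(\gamma^n\lambda)}=s^{n-1}\frac{\beta_n}{kv_n}.$$
By lemma \ref{l.bands} (iii), $\varrho_n$ has one atom in each $\Delta_w$, $|w|=n$, and no other atom in $\Delta_\emptyset$. At such an atom $y_n=0$, so $|\beta_n|=1$ and $\dot v_n=2\dot y_n$. By (\ref{f.speed}) its mass is $\asymp s^n|\Delta_w|$. With proposition \ref{p.geom} (i), this gives for $|w|=n\le N$
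$$\varrho_N(\Delta_w)\asymp s^N\sum_{|w'|=N-n}|\Delta_{ww'}|\asymp s^n|\Delta_w|\,\varrho_{N-n}(\Delta_\emptyset).$$
By propositions \ref{p.sabot} and \ref{p.geom}, the end points of the $\Delta_w$ are outside the spectrum, and $0<\varrho(\Delta_\emptyset)<\infty$. We let $N\to\infty$ to get the first claim. Summing over $w$ gives (\ref{f.escape}).\fin

\noindent Proof of theorem \ref{t.main} iii): Let $\w$ be stationary and $j\in\mathbb Z$. We apply (S) to the cell of level $-j$ which contains the boundary point, for which $\w'$ is constant. The density in (\ref{f.exp}) is continuous and positive. So on $\gamma^j\Delta_\emptyset$ the measure $\sigma$ is comparable, with constants depending on $j$ and $\w$, to the image under $\lambda\mapsto\gamma^j\lambda$ of one of the two measures $\varrho$ above. The interval $U$ meets finitely many of the sets $\gamma^j\KK$ and contains some $\gamma^j\Delta_w$. It is therefore enough to study $\varrho$ on the intervals $\Delta_w$.

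For $|w|=n$ we have $s^n=\Lambda^{n(1-\eta)}\lesssim|\Delta_w|^{\eta-1}$, so $\varrho(\Delta_w)\lesssim|\Delta_w|^\eta$. By proposition \ref{p.geom} (iii), $\varrho$ is $\eta$-H\"older on $\Delta_\emptyset$. On the other hand, for all $w$ and $n$,
\begin{equation}\label{f.minus}
|\Delta_{w(-)^n}|\asymp\Lambda^{-n}|\Delta_w|,\qquad\varrho(\Delta_{w(-)^n})\asymp(s/\Lambda)^n\varrho(\Delta_w)=\Lambda^{-n\eta}\varrho(\Delta_w).
\end{equation}
Letting $n\to\infty$, we see that no exponent larger than $\eta$ is possible on $\Delta_w$.

Since $s/\Lambda>\frac12$, (\ref{f.minus}) allows us to fix $n$ such that $\varrho(\Delta_{w(-)^n})\ge2^{1-n}\varrho(\Delta_w)$ for all $w$. Each point of $\KK$ is coded by an infinite word, which we cut into blocks of length $n$. For $\mu$-almost every point, the block $(-)^n$ has frequency $2^{-n}$. For $\varrho$-almost every point its lower frequency is at least $2^{1-n}$, by the law of large numbers for martingales with bounded increments. Hence $\varrho$ and $\mu$ are mutually singular on $\KK$. As $\mu(\{0\})=0$, so are $\sigma$ and $\mu$ on $\mathbb R$.\fin

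\noindent Proof of theorem \ref{t.main} i): We use the pressure function, as in Bowen's formula \cite{B}. For $0\le r\le1$ let $S_n(r)=\sum_{|w|=n}|\Delta_w|^r$. By proposition \ref{p.geom} (i), $S_{n+n'}(r)\asymp S_n(r)S_{n'}(r)$. By sub- and superadditivity there is a function $\Pi$ with
$$S_n(r)\asymp e^{n\Pi(r)} .$$
It is convex by H\"older's inequality, and for $r<r'$
$$(r'-r)\ln\Lambda\le\Pi(r)-\Pi(r')\le(r'-r)\ln(2\kappa+6).$$
We have $\Pi(0)=\ln2$, and $\Pi(1)=-\ln s$ by (\ref{f.escape}). So $\Pi$ has a unique zero $D\in(0,1)$. It satisfies $(1-D)\ln\Lambda\le\ln s$, which is the lower bound of the theorem.

Next, consider
$$\sum_{|w|=n}\sqrt{\mu(\Delta_w)\varrho(\Delta_w)}\asymp(s/2)^{n/2}S_n(\tfrac12).$$
The left hand side tends to 0. Indeed, by mutual singularity, for each $\epsilon>0$ there is a finite union $G$ of intervals $\Delta_w$ with $\mu(G)<\epsilon$ and $\varrho(\KK\setminus G)<\epsilon$, and we apply the Cauchy-Schwarz inequality on $G$ and on $\KK\setminus G$. Hence $\Pi(\frac12)<\frac12(\Pi(0)+\Pi(1))$. By convexity $\Pi$ lies strictly below its chord on $(0,1)$. At the point $D$ this reads $0<\ln2-D\ln2s$, which is the upper bound.

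It remains to identify $D$. Put a mass $|\Delta_w|^D$ at one point of each $\KK\cap\Delta_w$, $|w|=N$, and let $\nu$ be a weak limit point of these measures as $N\to\infty$. Since $S_n(D)\asymp1$, we have $\nu(\Delta_w)\asymp|\Delta_w|^D$ for all $w$. By proposition \ref{p.geom} (iii),
$$\nu([\lambda-\epsilon,\lambda+\epsilon])\asymp\epsilon^D\qquad(\lambda\in\KK,\ 0<\epsilon\le|\Delta_\emptyset|).$$
This implies (cf.\ \cite{M}, chapter 5) that each $\KK\cap\Delta_w$ has Hausdorff and box dimensions $D$, and a positive and finite $D$-dimensional Hausdorff measure. The same then holds for $U\cap\supp\mu$, by proposition \ref{p.geom} (iv).\fin

\section{The singular continuous spectrum}

The blow-up is now arbitrary. To exclude eigenvalues, Sabot (\cite{S2}, section 4) compares the masses of a solution on consecutive intervals $I_\nn$, along a subsequence, by viewing them as quadratic forms in the initial data. We use the same point of view to obtain a bound at all scales, uniform in $\w$ and $\lambda$.

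\begin{lem}\label{l.growth}
For every $\w$, every $\lambda\in\KK$ and every real solution $f$ of $(E_\lambda)$,
$$\int_{I_\nn}f^2dm_\infi\gtrsim(3/2)^n\int_If^2dm .$$
\end{lem}
\Pf Write $\lambda=-k^2$ and
$$\EE_n=\int_{I_\nn}f^2dm_\infi+k^{-2}\int_{I_\nn}f'^2dx .$$
The solutions form a space of dimension 2, $m$ has full support, and $k$ stays in the compact set $J_\emptyset$. Hence $\int_If'^2dx\lesssim\int_If^2dm$. By (S) the same holds on each cell of level 0, since both integrals are scaled by the same factor. Thus $\EE_n\asymp\int_{I_\nn}f^2dm_\infi$, and we have to prove that $\EE_n\gtrsim(3/2)^n\EE_0$.

The function $f_n=f\circ\Phi_n$ solves $(E_{\gamma^n\lambda})$ on $I$. Put
$$N_n=\kappa^{-n}m_\infi(I_\nn),\qquad Y_n=\sqrt{N_n}\,\Big(f_n,\frac{f_n'}{\kappa^nk}\Big)^T,\qquad X_n=ZY_n(0).$$
Lemma \ref{l.energy} at the point $\kappa^nk$, together with $|I_\nn|\,m_\infi(I_\nn)=\kappa^{2n}$, gives
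$$Y_n(1)=ZM_nX_n,\qquad\EE_n=\dot M_nX_n\wedge M_nX_n .$$
Let $w$ be the word of length $n$ with $k\in J_w$. By (\ref{f.speed}) and (\ref{f.det}), this positive quadratic form has coefficients $\lesssim|J_w|^{-1}$ and determinant $\asymp|J_w|^{-2}$. So both its eigenvalues are $\asymp|J_w|^{-1}$, and lemma \ref{l.exp} (ii) gives
\begin{equation}\label{f.En}
\EE_n\asymp|J_w|^{-1}|X_n|^2\gtrsim(3/2)^ne^{\theta_0+\cdots+\theta_{n-1}}|X_n|^2 .
\end{equation}

We now compare $X_n$ with $X_0$, using $f_n=f_{n+1}\circ\Psi_{\w_{n+1}}$. If $\w_{n+1}=1$, then $N_{n+1}=sN_n$ and $Y_n(0)=ZY_{n+1}(0)$. If $\w_{n+1}=2$, then $N_{n+1}=N_n/s$ and $Y_n(1)=Z^{-1}Y_{n+1}(1)$. With (\ref{f.ren}) we get respectively
\begin{equation}\label{f.X}
X_n=ZX_{n+1}\qquad\text{or}\qquad X_n=M_nZX_{n+1}.
\end{equation}
To an elliptic matrix $M$, with $\varepsilon$ the sign of $\beta$, we attach the form
$$Q_M(X)=\cosh\tau\;|MX\wedge X|=X^T\begin{pmatrix}\cosh\rho&-\varepsilon\sinh\rho\\-\varepsilon\sinh\rho&\cosh\rho\end{pmatrix}X,$$
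cf.\ (\ref{f.coord}). It has determinant 1 and it is invariant under $M$. Take $M=M_n$. Since $M^2X\wedge X=t\,MX\wedge X$, (\ref{f.sq}) gives $Q_{M^2}=Q_M$. The matrices $M^2$ and $\RR(M)$ have the same entry $\beta$, of sign $\varepsilon'$ say. So the forms $Q_M(Z\,\cdot)$ and $Q_{\RR(M)}$ have the matrices
$$G_1=\begin{pmatrix}s^{-1}\cosh\tilde\rho&-\varepsilon'\sinh\tilde\rho\\-\varepsilon'\sinh\tilde\rho&s\cosh\tilde\rho\end{pmatrix},\qquad G_2=\begin{pmatrix}\cosh\rho'&-\varepsilon'\sinh\rho'\\-\varepsilon'\sinh\rho'&\cosh\rho'\end{pmatrix}.$$
The matrix $G_2^{-1}G_1$ has determinant 1, and its trace is $2\cosh\theta_n$ by (\ref{f.rho}). Its eigenvalues are therefore $e^{\pm\theta_n}$. In both cases of (\ref{f.X}) we obtain
$$Q_{M_n}(X_n)=Q_{M_n}(ZX_{n+1})\le e^{\theta_n}Q_{M_{n+1}}(X_{n+1}).$$
As $Q_M(X)\asymp|X|^2$ on $R$, it follows that $\EE_0\asymp|X_0|^2\lesssim e^{\theta_0+\cdots+\theta_{n-1}}|X_n|^2$. We conclude with (\ref{f.En}).\fin

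\begin{lem}\label{l.HS}
Let $\Delta=[\lambda-\epsilon,\lambda+\epsilon]$, where $\lambda$ is at distance at least $2\epsilon$ from the spectrum of $H^-_\nn$. Then $\sigma_{I_\nn}(\Delta)\le8/3$.
\end{lem}
\Pf Write $H=H^\pm_\infi(\w)$, $G=(H^-_\nn-\lambda)^{-1}$ and $T=1_{I_\nn}P(\Delta)$. The operator $T$ is Hilbert-Schmidt by (\ref{f.exp}). Let $\pi$ be the orthogonal projection of $L^2(I_\nn,m_\infi)$ onto the plane of solutions of $(E_\lambda)$. For $\phi$ in the range of $P(\Delta)$, the function $1_{I_\nn}\phi-G\,1_{I_\nn}(H-\lambda)\phi$ belongs to this plane. Hence
$$(1-\pi)T=(1-\pi)\,G\,T\,(H-\lambda)P(\Delta).$$
Since $\|G\|\le1/(2\epsilon)$ and $\|(H-\lambda)P(\Delta)\|\le\epsilon$, we get $\|(1-\pi)T\|_{HS}\le\frac12\|T\|_{HS}$. The operator $\pi T$ has rank at most 2 and norm at most 1. Therefore $\|T\|_{HS}^2\le2+\frac14\|T\|^2_{HS}$.\fin

\noindent Proof of theorem \ref{t.main} ii): In the continuous cases the spectrum is $\supp\mu$, which has Lebesgue measure zero by i), and there is no eigenvalue. So the spectrum is purely singular continuous.

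Let $\lambda\in\KK$ and $n\ge0$, and let $w$ be the word of length $n$ with $\lambda\in\Delta_w$. By proposition \ref{p.geom} (i) and (ii), $\lambda$ is at distance at least $2\epsilon_n$ from the end points of $\Delta_w$, where $\epsilon_n=\epsilon_0(2\kappa+6)^{-n}$ and $\epsilon_0>0$ depends only on $\alpha$. By part (iv) of that proposition, lemma \ref{l.HS} applies to $\Delta=[\lambda-\epsilon_n,\lambda+\epsilon_n]$, and the spectrum meets $\Delta$ only inside $\KK$. Inserting lemma \ref{l.growth} in (\ref{f.exp}), we get
$$\sigma(\Delta)\lesssim(2/3)^n\sigma_{I_\nn}(\Delta)\lesssim(2/3)^n\asymp\epsilon_n^{\eta_0}.$$
Thus $\sigma$ is $\eta_0$-H\"older on $\Delta_\emptyset$, with a constant which depends only on $\alpha$.

Finally, let $j\in\mathbb Z$. The interval $I$ is covered by $\max(1,2^j)$ cells $I'$ of level $-j$. For each of them, (S) shows that $A\mapsto\sigma_{I'}(\gamma^jA)$ is the spectral measure of another continuous case. So $\sigma$ is $\eta_0$-H\"older on $\gamma^j\Delta_\emptyset$, with a constant which depends only on $\alpha$ and $j$. Finitely many of these intervals cover $U\cap\supp\mu$, and the theorem is proved.\fin

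\end{document}
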